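\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Integration by parts for distorted Brownian bridges]{Integration by parts and SPDEs for distorted Brownian bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

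\begin{document}

\begin{abstract}
We prove an integration by parts formula (IbPF) for the bridges of the symmetric diffusion attached to a weight $\rho$. It holds for every weight on the line satisfying Hamza's condition, with no regularity assumption, and for every log-concave weight on $\R^d$. The formulae of Elad Altman and Zambotti for Bessel bridges are the case $\rho(a)=a^{\delta-1}$. For log-concave weights we extend the formula to Sobolev functionals and construct a reversible weak solution of the associated stochastic PDE. This covers reflecting Brownian bridges in any convex domain and Dyson bridges for all $\beta>0$. We also exhibit a weight on the line for which the IbPF holds but the gradient form is not closable.
\end{abstract}

\maketitle

\section{Introduction}

A measure with density proportional to $\exp(-\int_0^1V(X_r)\d r)$ with respect to a Brownian bridge is reversible for the stochastic heat equation with drift $-\frac12\nabla V$. The link between the two objects is an integration by parts formula (IbPF) on path space. Many natural measures on paths have no such density, and an IbPF is then the main tool for finding out what the drift should be.

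Elad Altman and Zambotti \cite{EAZ} obtained such formulae for Bessel bridges of dimension smaller than $3$, and found a drift made of renormalised local times. Their proof is an exact computation based on the additivity of squared Bessel processes. We show here that their formulae are instances of a single identity, which requires neither additivity nor scaling.

\subsection{From Bessel bridges to distorted Brownian bridges}

Let $O\subset\R^d$ be open and let $\rho:O\to(0,\infty)$ be Borel. The \emph{distorted Brownian motion} with weight $\rho$ is the diffusion with Dirichlet form and generator
\[
\frac12\int_O|\nabla f|^2\rho\d a,\qquad Lf=\frac1{2\rho}\dv(\rho\nabla f),
\]
reflected at the boundary. We always assume one of the following.
\begin{enumerate}
\item[(H)] $d=1$, $O$ is an interval, $\rho$ is integrable on bounded subsets of $O$, and $1/\rho\in L^1_{\rm loc}(O)$.
\item[(C)] $d\geq1$, $O$ is convex, and $\rho=e^{-W}$ with $W:O\to\R$ convex.
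\end{enumerate}
Assumption (H) is Hamza's closability condition, see \cite[Section II.2]{MR}. It allows Bessel processes ($\rho=a^{\delta-1}$ on $(0,\infty)$, $\delta>0$), skew Brownian motions, and diffusions in nowhere continuous potentials. Assumption (C) allows reflecting Brownian motion in a convex domain ($\rho=1$), and Dyson Brownian motion ($\rho=\prod_{i<j}(a_j-a_i)^\beta$ on $\{a_1<\dots<a_d\}$).

Let $X$ be a bridge of this diffusion over $[0,1]$, with law $\nu$ and expectation $E$. For $h\in C^2_c(0,1)$ we wish to compute the vector
\begin{equation}\label{defI}
\cI(\Phi):=E[\partial_h\Phi(X)]+E[\langle h'',X\rangle\,\Phi(X)],
\end{equation}
where the $i$-th coordinate of $\partial_h\Phi$ is the derivative of $\Phi$ along $he_i$. If $O=\R^d$ and $\log\rho$ is smooth with bounded derivatives, Girsanov's theorem gives
\begin{equation}\label{smooth}
\cI(\Phi)=E[\langle h,\nabla V(X)\rangle\,\Phi(X)],\qquad V:=\frac{\Delta\sqrt\rho}{2\sqrt\rho},
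\end{equation}
see \cite{RT} for formulae of this type. The right-hand side contains three derivatives of $\log\rho$. For Bessel weights $V'=-\kappa(\delta)a^{-3}$ with $\kappa(\delta)=(\delta-1)(\delta-3)/4$, and \eqref{smooth} breaks down for $\delta\le3$. For Dyson weights $V=\frac{\beta(\beta-2)}4\sum_{i<j}(a_i-a_j)^{-2}$, and it breaks down for $\beta\le2$.

\subsection{Known integration by parts formulae}

Zambotti treated Bessel bridges of dimension $\delta\geq3$ in \cite{Z02,Z03}. Brownian paths conditioned to stay between two curves or in a domain were considered in \cite{FI,Har}. For Gibbs measures with a step potential see \cite{BZ,LLZ}. Formulae for reflection on the half-line, written in terms of an underlying Gaussian process, appear in \cite{Z05,GV}; see also \cite{GR}.

Theorem 4.1 of \cite{EAZ} covers Bessel bridges from $0$ to $0$ of all dimensions, for linear combinations of the functionals $\exp(-\langle m,X^2\rangle)$. Its last term takes different forms for $\delta>3$, $\delta=3$, $1<\delta<3$, $\delta=1$ and $\delta<1$. Elad Altman extended it to other endpoints \cite{EA1} and to larger classes of functionals \cite{EA2,EA3}. Weak solutions of the corresponding SPDEs were constructed for $\delta=1$ in \cite{EAZ} and for $\delta=2$ in \cite{EA1}. These four articles concern the weights $a^{\delta-1}$ only.

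\subsection{Outline of the results}

Define $S=S_{\Phi,h}\in L^1(\rho)$ by
\begin{equation}\label{defS}
\int_O\varphi\,S\,\rho\d a=E\Big[\Phi(X)\int_0^1h_r\,\varphi(X_r)\d r\Big],\qquad\varphi\text{ bounded Borel}.
\end{equation}
Thus $S(a)$ pairs $\Phi$ with the local time at $a$. In the notation of \cite{EAZ} it is $\int h_r\Sigma^\delta_r(\Phi\,|\,a)\d r$. Our main result, Theorem \ref{main}, is the identity
\begin{equation}\label{ibpf}
E[\partial_h\Phi(X)]+E[\langle h'',X\rangle\,\Phi(X)]=-\frac12\int_O\rho\,\nabla(LS)\d a ,
\end{equation}
for a class of functionals containing those of \cite{EAZ} and the usual cylindrical ones.

Under (C) the integral converges absolutely. Under (H) the function $LS$ can be as rough as $\rho^{-2}$, and the integral is of Stieltjes type, with $\rho$ evaluated by the \emph{harmonic mean}. For Bessel weights, all the cases of \cite[Theorem 4.1]{EAZ} follow from \eqref{ibpf} by calculus. Their Taylor counterterms $1$ and $a^2$ are annihilated by $\partial_aL$.

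One would like to have, for all these weights, a dynamics with reversible measure $\nu$. Formula \eqref{ibpf} predicts the equation
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial r^2}-\frac14\lim_{\chi\to1}\Big[L\frac{\nabla(\rho\chi)}{\rho}\Big](u)+\xi ,
\end{equation}
where $\chi$ is a cutoff with compact support in $O$ and $\xi$ is an $\R^d$-valued space-time white noise. We prove one positive and one negative result.

Under (C), with no further assumption, the gradient form of $\nu$ is closable, the IbPF extends to its domain, and the associated stationary diffusion solves \eqref{spde} (Theorem \ref{dyn}). The equation of \cite[Section 5]{EAZ} corresponds to $\rho=1$ on the half-line. Log-concavity of $\rho$ does not imply that of $\nu$, as Bessel bridges with $1\le\delta<3$ show, so the theory of \cite{ASZ} does not apply. For Dyson bridges the drift of $u_i$ away from collisions is $\frac{\beta(\beta-2)}4\sum_{j\neq i}(u_i-u_j)^{-3}$, which is attractive and non-integrable when $0<\beta<2$.

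Under (H) the corresponding statement is false. There is a weight with $\log\rho\in\mathrm{BMO}$, the regularity of $\log|a|$, whose gradient form is not closable (Theorem \ref{nonclos}).

Section \ref{prelude} defines the harmonic-mean integral and Section \ref{bridges} collects facts about the bridges. The IbPF is proved in Section \ref{sibpf} and the dynamics is studied in Section \ref{sdyn}. Section \ref{open} lists what we leave open.

\section{A prelude: the harmonic-mean integral}\label{prelude}

In this section we assume (H). The terminology below is borrowed from \cite{Gub}, and the regularisation \eqref{hm} is a variant of those in \cite{RV}.

\begin{df}\label{contr}
A function $w:O\to\mathbb C$ is \emph{controlled} if $w=A+\rho^{-2}B$ a.e., where
\begin{itemize}
\item $A$ and $B$ are locally absolutely continuous;
\item $\rho A'$, $B'/\rho$ and $B/\rho$ belong to $L^1(O,\mathrm da)$;
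\item $|B(a)|\le C|\int_z^a\rho|$ near each finite endpoint $z$ of $O$.
\end{itemize}
We then set
\[
\int_O\rho\circ\mathrm dw:=\int_O\Big(\rho A'-\frac{B'}\rho\Big)\d a .
\]
\end{df}

\begin{prop}\label{welldef}
This number depends only on $w$. In particular it equals $\int\rho w'\d a$ if $w$ is locally absolutely continuous and $\rho w'$ is integrable. If $O=\R$ and $\log\rho$ is bounded, then
\begin{equation}\label{hm}
\int_\R\rho\circ\mathrm dw=\lim_{\epsilon\to0}\int_\R\frac{2\rho(a)\rho(a+\epsilon)}{\rho(a)+\rho(a+\epsilon)}\;\frac{w(a+\epsilon)-w(a)}\epsilon\d a .
\end{equation}
\end{prop}

\begin{proof}
Let $A,B$ be real with $A+\rho^{-2}B=0$ a.e. The continuous function $Z:=\operatorname{sgn}(B)\sqrt{-AB}$ satisfies $Z=B/\rho=-\rho A$ a.e. Differentiating $Z^2=-AB$ gives $\rho A'-B'/\rho=-2Z'$ on the open set $\{Z\ne0\}$. On $\{Z=0\}$ we have $A=B=0$ a.e., hence $A'=B'=0$ a.e.

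It thus suffices to show that $Z$ tends to $0$ at both ends of each component of $\{Z\neq0\}$. The limits exist since $Z'$ is integrable, and they vanish at points of $O$. They vanish at $\pm\infty$ since $Z\in L^1$. A non-zero limit at a finite endpoint $z$ would give $\rho(a)\le C|\int_z^a\rho|$ near $z$, so $\rho=0$ there by Gronwall's lemma. This proves the first claim.

Write $\rho_\epsilon=\rho(\cdot+\epsilon)$ and $\delta_\epsilon w=w(\cdot+\epsilon)-w$. One checks that
\[
\frac{2\rho\rho_\epsilon}{\rho+\rho_\epsilon}\,\delta_\epsilon w=\frac{2\rho\rho_\epsilon}{\rho+\rho_\epsilon}\,\delta_\epsilon A-\frac2{\rho+\rho_\epsilon}\,\delta_\epsilon B+2\,\delta_\epsilon\Big(\frac B\rho\Big).
\]
The last term has integral zero. Moreover $\delta_\epsilon A/\epsilon\to A'$ and $\delta_\epsilon B/\epsilon\to B'$ in $L^1$, while $\rho_\epsilon\to\rho$ locally in measure. This gives \eqref{hm}.
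\end{proof}

\section{Distorted Brownian motions and their bridges}\label{bridges}

\subsection{The semigroup}

We write $\|\cdot\|_\rho$ for the norm of $L^2(\rho)$, and $W^{1,2}(\rho)$ for the set of $f\in W^{1,1}_{\rm loc}(O)$ with $f,\nabla f\in L^2(\rho)$. Let $(L,D(L))$ be the self-adjoint operator of the form $\frac12\|\nabla f\|_\rho^2$ on $W^{1,2}(\rho)$, and $P_t=e^{tL}$. The diffusion started from $a$ has law $\mathbf P_a$, expectation $\mathbf E_a$, and symmetric transition density $p_t(a,\cdot)$ with respect to $\rho\d a$. Under (H), $W^{1,2}(\rho)$ embeds in $C(K)$ for compact $K\subset O$, and $\rho f'$ vanishes at the finite endpoints of $O$ when $f\in D(L)$.

\begin{lm}\label{energy}
Let $\omega>0$ be bounded with $|\nabla\omega|\le\lambda\omega$, let $f\in L^2(\rho)$ and $f_t=P_tf$. For $t>0$,
\begin{align}
\tfrac{\mathrm d}{\mathrm dt}\|\omega f_t\|_\rho^2&\le-\tfrac12\|\omega\nabla f_t\|_\rho^2+2\lambda^2\|\omega f_t\|_\rho^2,\label{en1}\\
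\tfrac{\mathrm d}{\mathrm dt}\|\omega\nabla f_t\|_\rho^2&\le-2\|\omega Lf_t\|_\rho^2+2\lambda^2\|\omega\nabla f_t\|_\rho^2.\label{en2}
\end{align}
In particular $\|\omega f_t\|_\rho+\sqrt t\,\|\omega\nabla f_t\|_\rho\le C_\lambda\|\omega f\|_\rho$ for $t\le1$.
\end{lm}

\begin{proof}
Test $Lf_t$ against $\omega^2f_t$ and $\omega^2Lf_t$, which belong to $W^{1,2}(\rho)$. The two derivatives are then at most $-\|\omega\nabla f_t\|_\rho^2+2\lambda\|\omega\nabla f_t\|_\rho\|\omega f_t\|_\rho$ and $-4\|\omega Lf_t\|_\rho^2+4\lambda\|\omega Lf_t\|_\rho\|\omega\nabla f_t\|_\rho$. Young's inequality concludes.
\end{proof}

By truncation, the integrated inequalities also hold for unbounded $\omega$.

\subsection{Bridges}

\begin{df}
A point $x\in\overline O$ is \emph{admissible} if the diffusion can be started from $x$ and has a density such that $e^{\lambda|\cdot|}p_t(x,\cdot)\in L^2(\rho)$ for all $\lambda,t>0$. Under (C) we also require $p_t(x,\cdot)$ to be bounded.
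\end{df}

Every $x\in O$ is admissible. Under (H), Lemma \ref{energy} and the embedding in $C(K)$ give $|P_tf(x)|\le C\|e^{-\lambda|\cdot|}f\|_\rho$, which is the dual of the required bound. Under (C), $W$ is locally Lipschitz, so interior parabolic regularity gives $|P_tf(x)|\le C\sup_{s\le t}\|P_sf\|_{L^1(K)}$ for a small ball $K$ around $x$. With Lemma \ref{energy} and contraction in $L^1(\rho)$, this yields both requirements.

The origin is admissible for Bessel and Dyson weights, where $p_t(0,a)=c_te^{-|a|^2/2t}$.

From now on $x,y$ are admissible, and $\nu$ is the law of the continuous process with $X_0=x$, $X_1=y$ and marginals
\[
\frac{p_{r_1}(x,a_1)\,p_{r_2-r_1}(a_1,a_2)\cdots p_{1-r_k}(a_k,y)}{p_1(x,y)}\prod_{i=1}^k\rho(a_i)\d a_i .
\]

\subsection{Log-concave weights}

Assume (C) and fix $a_0\in O$. By convexity,
\begin{equation}\label{conv}
(a-a_0)\cdot\nabla W(a)\ge W(a)-W(a_0)\ge-C|a-a_0| .
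\end{equation}
The diffusion solves $\mathrm dX=\mathrm dB-\frac12\nabla W(X)\d t$ with normal reflection \cite{Cepa}. By \eqref{conv}, it has moments of all orders, and $\rho$ grows at most exponentially.

The next two lemmas are versions of Bochner's inequality and of Bismut's formula \cite{Bis,EL}. They are proved in Appendix \ref{app}. We set $\phi_\tau(t):=(1-t/\tau)_+$.

\begin{lm}\label{bochner}
Assume (C). If $f\in D(L)$, then $\partial_if\in W^{1,2}(\rho)$ and $\|\nabla^2f\|_\rho\le2\|f-Lf\|_\rho$.
\end{lm}

\begin{lm}\label{bismut}
Assume (C) and let $\theta\in(0,1]$. There are Borel functions of the path $(X_t)_{t\le\theta}$, namely matrices $(M_t)_{t\le\theta}$ of operator norm at most $1$ and vectors $Z^\tau$, $\tau\in\{2^{-j}\theta:j\ge0\}$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\mathbf E_a|Z^\tau|^q\le C_{q,d}\,\tau^{-q/2}$ for $q\geq1$ and a.e. $a$.
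\item Let $G=\exp(i\int_0^\theta k_t\cdot X_t\d t)\,w(X_\theta)$, with $k\in L^2$ and $w$ bounded Borel. For a.e. $a$,
\[
\nabla_a\mathbf E_a[G]=\mathbf E_a\Big[Z^\tau G+\int_0^\tau\phi_\tau(t)\,M_t\,(ik_tG)\d t\Big].
\]
\item $\tau^{-1}\int_0^\tau\mathbf E_a|M_t-\mathrm{Id}|\d t\to0$ in $L^1_{\rm loc}(O)$ as $\tau\to0$.
\end{enumerate}
In particular $\|\nabla P_tw\|_\infty\le Ct^{-1/2}\|w\|_\infty$ for $t\le1$.
\end{lm}

\section{Integration by parts formulae}\label{sibpf}

Let $\mathcal A$ be the linear span of the functionals
\begin{equation}\label{expo}
\exp\big(i\langle n,X\rangle-\langle m,|X|^2\rangle\big)\qquad\text{and}\qquad\varphi\big(\langle n_1,X\rangle,\dots,\langle n_k,X\rangle\big)\,e^{-\langle m,|X|^2\rangle}.
\end{equation}
Here $n,n_1,\dots,n_k$ are finite $\R^d$-valued measures on $[0,1]$, $m$ is a finite non-negative measure, and $\varphi$ is a Schwartz function.

\subsection{The statement}

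\begin{thm}\label{main}
Let $\Phi\in\mathcal A$ and $h\in C^2_c(0,1)$. Let $S$ be given by \eqref{defS} and $LS:=\frac1{2\rho}\dv(\rho\nabla S)$.
\begin{enumerate}[label=(\roman*)]
\item Under (H), $LS$ is controlled and
\[
E[\partial_h\Phi(X)]+E[\langle h'',X\rangle\,\Phi(X)]=-\frac12\int_O\rho\circ\mathrm d(LS).
\]
\item Under (C), $LS$ and $\nabla(LS)$ belong to $L^1(\rho)$, and \eqref{ibpf} holds.
\end{enumerate}
\end{thm}

\begin{rk}
For the reflecting Brownian bridge in a bounded convex domain with inward normal $\mathbf n$, the last term is $\frac14\int_{\partial O}\Delta S\;\mathbf n\d\mathcal H^{d-1}$. For the skew Brownian bridge, where $\rho$ equals a constant $\rho_\pm$ on $\R_\pm$, Definition \ref{contr} shows that it is
\[
\frac14\,\frac{\rho_+-\rho_-}{\rho_++\rho_-}\,\big(\rho_+S''(0+)+\rho_-S''(0-)\big).
\]
\end{rk}

\subsection{Proof of Theorem \ref{main}}

Fix $\theta>0$ such that $h$ is supported in $I:=[2\theta,1-2\theta]$. Let $\Phi$ be of the first type in \eqref{expo}, and let $\Phi_{[0,r]}$, $\Phi_{(r,1]}$ be obtained by restricting $n$ and $m$. Define $f_r$ by
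\[
f_r(a)\rho(a)\d a=\mathbf E_x\big[\Phi_{[0,r]}(X);\,X_r\in\mathrm da\big].
\]
Define $g_r$ in the same way from $\Phi_{(r,1]}/p_1(x,y)$ and the diffusion started from $y$ at time $1$ and run backwards. Then
\begin{equation}\label{dom}
S=\int h_rf_rg_r\d r,\qquad|f_r|\le p_r(x,\cdot),\qquad|g_r|\le Cp_{1-r}(y,\cdot).
\end{equation}
With $j_r:=f_r\nabla g_r-g_r\nabla f_r$, we set
\begin{align*}
A&:=\int h_r(g_rLf_r+f_rLg_r)\d r,&\Gamma&:=\int h_r\,\nabla f_r\otimes\nabla g_r\d r,\\
J&:=\int h_r(Lf_r\nabla g_r+Lg_r\nabla f_r)\d r,&R&:=\int h'_rj_r\d r-2\int h_rf_rg_r\big(i\,n(\mathrm dr)-2a\,m(\mathrm dr)\big).
\end{align*}
The identities in the next lemma are balance laws for momentum and mass. For smooth coefficients such laws are classical in the theory of reciprocal diffusions \cite{Zam,Kr}. We use a form in which $\rho$ is never differentiated.

\begin{lm}\label{balance}
We have $f,g\in L^\infty(I;W^{1,2}(\rho))\cap L^2(I;D(L))$ and $A,J,R\in L^1(\rho)\cap L^1_{\rm loc}(O,\mathrm da)$, with bounds that are polynomial in the total variations of $n$ and $m$. Moreover
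\begin{equation}\label{bal}
\nabla A=2J+R\quad\text{in }\mathcal D'(O),\qquad\qquad\int_OR\,\rho\d a=-2\,\cI(\Phi).
\end{equation}
\end{lm}

\begin{proof}
In Steps 1 to 3, $n$ and $m$ have finite support. Constants depend on them only through their total variations, and polynomially.

\emph{Step 1: energy bounds.} Between atoms, $\partial_rf=Lf$ and $\partial_rg=-Lg$. At an atom $t$,
\[
f_t=e^{U_t}f_{t-},\qquad g_{t-}=e^{U_t}g_t,\qquad U_t(a):=i\,n(\{t\})\cdot a-m(\{t\})|a|^2 .
\]
Let $\omega=1+|a|^2$ and $\mu_t=|n(\{t\})|+m(\{t\})$. Then $|e^{U_t}|\le1$ and $|e^{U_t}-1|+|\nabla U_t|\le C\mu_t\omega$. By \eqref{dom} and admissibility, $\|\omega^2f_r\|_\rho\le C$ for $r\ge\theta$. So at an atom $t\ge\theta$, the norm $\|\omega f\|_\rho$ does not increase and $\|\omega\nabla f\|_\rho$ increases by at most $C\mu_t$.

By \eqref{en1} there is $r_0\in(\theta,2\theta)$ with $\|\omega\nabla f_{r_0}\|_\rho\le C$. Then \eqref{en2} gives
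\begin{equation}\label{apriori}
\sup_{r\ge r_0}\|\omega\nabla f_r\|_\rho+\int_{r_0}^1\|Lf_r\|_\rho^2\d r+\sum_{t>r_0}\|\nabla(f_t-f_{t-})\|_\rho\le C .
\end{equation}
The same holds for $g$, with time reversed. Hence $A,J,R$ are bounded in $L^1(\rho)$.

\emph{Step 2: local integrability.} Under (C) this is clear, as $\rho$ is locally bounded below. Assume (H), let $K\subset O$ be compact and $F\subset K$ Borel, and put $s(F)=\int_F\rho^{-1}\d a$. For $v\in W^{1,2}(\rho)$,
\[
|LP_tv(a)|\le p_t(a,a)^{1/2}\,\|LP_{t/2}v\|_\rho,\qquad\int_0^\infty\|LP_{t/2}v\|_\rho^2\d t=\tfrac12\|v'\|_\rho^2 .
\]
Also $\int_0^1p_t(a,a)\d t$ is bounded on $K$, because evaluation at $a\in K$ is uniformly bounded on $W^{1,2}(\rho)$. By Cauchy--Schwarz,
\[
\int_0^1\|LP_tv\|_{L^2(F,\rho^{-1})}\d t\le C\,s(F)^{1/2}\,\|v'\|_\rho .
\]
Apply this to each term of $f_r=P_{r-r_0}f_{r_0}+\sum_{r_0<t\le r}P_{r-t}(f_t-f_{t-})$. With \eqref{apriori} we get
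\[
\int_I\int_F|g_r'Lf_r|\d a\d r\le\sup_{r\in I}\|g'_r\|_\rho\int_I\|Lf_r\|_{L^2(F,\rho^{-1})}\d r\le C\,s(F)^{1/2},
\]
and likewise with $f$ and $g$ exchanged. Since $f,g$ are bounded on $I\times K$, the functions $A$ and $R$ are bounded in $L^2(K,\rho)$. Therefore
\begin{equation}\label{ui}
\int_F\big(|A|+|J|+|R|\big)\d a\le C\,s(F)^{1/2}.
\end{equation}

\emph{Step 3: the identities.} Between atoms and at an atom we have, respectively,
\[
\partial_rj=-\nabla(gLf+fLg)+2(Lf\nabla g+Lg\nabla f),\qquad j_t-j_{t-}=-2f_tg_t\nabla U_t .
\]
Integrate against $h$ and a test function of $a$, as Step 2 allows. This gives $\nabla A=2J+R$.

The product $f_rg_r$ has no jumps. For $v$ bounded and Lipschitz,
\[
\frac{\mathrm d}{\mathrm dr}E[v(X_r)\Phi]=\int v\,(gLf-fLg)\rho\d a=\frac12\int\nabla v\cdot j_r\,\rho\d a .
\]
Integrating against $h'$ and letting $v$ tend to a coordinate function, we obtain
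\[
E[\langle h'',X\rangle\Phi]=-\frac12\iint h'_r\,j_r\,\rho\d a\d r .
\]
The second term of $R$ has integral $-2E[\partial_h\Phi]$ against $\rho$. This proves \eqref{bal}.

\emph{Step 4: general measures.} Push $n$ and $m$ forward by $r\mapsto\lceil Nr\rceil/N$, and mark the resulting objects with $N$. By continuity of the paths and \eqref{dom}, $f^N\to f$ in $L^2(I;L^2(\rho))$. By \eqref{apriori}, $Lf^N\to Lf$ weakly in this space, and by interpolation $\nabla f^N\to\nabla f$ strongly. The same holds for $g$. So $A^N$, $J^N$ and the first term of $R^N$ converge weakly in $L^1(\rho)$.

The second term of $R^N$, tested against $v\rho$ with $v$ bounded and continuous, is
\[
-2E\Big[\Phi^N\int h_r\,v(X_r)\big(i\,n^N(\mathrm dr)-2X_r\,m^N(\mathrm dr)\big)\Big].
\]
This converges to the same expression without $N$, and likewise $\cI(\Phi^N)\to\cI(\Phi)$. Under (C) these limits hold in $\mathcal D'(O)$. Under (H) they hold weakly in $L^1(K,\mathrm da)$, by the uniform integrability \eqref{ui}. The bounds and \eqref{bal} pass to the limit.
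\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi$ be as above. The product rule gives $LS=A+\tr\Gamma$, and \eqref{bal} gives
\begin{equation}\label{pre}
\cI(\Phi)=-\frac12\int\rho\,\nabla A\d a+\int\rho\,J\d a .
\end{equation}

Assume (H) and put $B:=\rho^2\Gamma=\int h_r(\rho f_r')(\rho g_r')\d r$. Since $(\rho f')'=2\rho Lf$, the function $B$ is locally absolutely continuous and $B'=2\rho^2J$. Thus $\rho A'$, $B'/\rho$ and $B/\rho$ are integrable. At a finite endpoint $z$ we have $|\rho f'_r(a)|\le2\|Lf_r\|_\rho|\int_z^a\rho|^{1/2}$, and the same for $g$, so $|B(a)|\le C|\int_z^a\rho|$. Hence $LS=A+\rho^{-2}B$ is controlled, and \eqref{pre} is the claim.

Assume (C). By Lemma \ref{bochner}, $\nabla\tr\Gamma\in L^1(\rho)$, and we may test $Lf$ against $\partial_ig$ and $Lg$ against $\partial_if$. This gives the Rellich-type identity
\[
\int(Lf\,\partial_ig+Lg\,\partial_if)\,\rho\d a=-\frac12\int\partial_i(\nabla f\cdot\nabla g)\,\rho\d a .
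\]
So $\int\rho J=-\frac12\int\rho\nabla\tr\Gamma$, and \eqref{pre} is again the claim.

By Fourier inversion, a functional of the second type in \eqref{expo} is an integral of functionals of the first type against a rapidly decreasing density. All the bounds above are polynomial in $n$, so Fubini's theorem concludes.
\end{proof}

We now recover \cite[Theorem 4.1]{EAZ}.

\begin{cor}
Let $\rho=a^{\delta-1}$ on $(0,\infty)$, $x=y=0$ and $\Phi=e^{-\langle m,X^2\rangle}$. Then $\cI(\Phi)=\frac14S''(0)$ for $\delta=1$ and $\cI(\Phi)=-\frac12S(0)$ for $\delta=3$. Otherwise
\[
\cI(\Phi)=-\kappa(\delta)\int_0^\infty a^{\delta-4}\,T(a)\d a,\qquad T(a):=S(a)-\one_{\delta<3}\,S(0)-\one_{\delta<1}\,\tfrac{a^2}2S''(0).
\]
\end{cor}

\begin{proof}
By \cite[Lemma 3.6]{EAZ}, $f_rg_r$ is a centred Gaussian function of $a$ with parameters continuous in $r$. So $S$ is an even Schwartz function and $\cI(\Phi)=-\frac12\int a^{\delta-1}(LS)'\d a$. For $\delta=1$ this is $\frac14S''(0)$. For $\delta=3$ it is $-\frac14\int(a^2S''-2S)'\d a=-\frac12S(0)$. In the other cases $(LS)'=(LT)'$, so
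\[
\cI(\Phi)=-\frac14\int_0^\infty\Big(a^{\delta-1}T'''+(\delta-1)\big(a^{\delta-2}T''-a^{\delta-3}T'\big)\Big)\d a .
\]
The choice of $T$ makes all boundary terms vanish when we integrate by parts, and the coefficient obtained is $-\frac14(\delta-1)(\delta-3)$.
\end{proof}

\section{The dynamics via Dirichlet forms}\label{sdyn}

\subsection{Dirichlet form}

Let $H=L^2(0,1;\R^d)$ and denote by $\D$ the gradient on $H$. Let $\mathcal T$ be the algebra spanned by the real and imaginary parts of $e^{i\langle k,\cdot\rangle}$, $k\in H$. We set
\[
\cE(\Phi,\Psi):=\tfrac12E\langle\D\Phi,\D\Psi\rangle,\qquad\cE_1(\Phi,\Psi):=\cE(\Phi,\Psi)+E[\Phi\Psi].
\]
The algebra $\mathcal T$ and the smooth cylindrical functions used in \cite{EAZ} are both $\cE_1$-dense in $C^1_b(H)$. Closability therefore means the same for these three domains. For a linear form on $\mathcal T$, we write $\|\cdot\|_{-1}$ for the norm dual to $\cE_1$.

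Under (C), an \emph{exhaustion} is a sequence $\chi_n\in C^\infty_c(O)$ with $0\le\chi_n\le1$, $\chi_n\to1$ pointwise, and
\begin{equation}\label{star}
|\nabla\chi_n(a)|\le-C\,(a-a_0)\cdot\nabla\chi_n(a),
\end{equation}
with $C$ independent of $n$. To obtain one, take decreasing functions of the gauges, centred at $a_0$, of smooth convex bodies increasing to $O$. We set
\[
b_{n,\eta}:=\frac12\,LP_\eta\Big(\frac{\nabla(\rho\chi_n)}\rho\Big),\qquad\eta>0 .
\]
If $\rho$ is smooth inside $O$, the limits $\eta\to0$ below amount to taking $\eta=0$, and $b_{n,0}=\nabla V$ in the interior of $\{\chi_n=1\}$. For reflection in a convex domain, $b_{n,0}=\frac14\nabla\Delta\chi_n$.

\begin{thm}\label{dyn}
Assume (C), and let $(\chi_n)$ be an exhaustion.
\begin{enumerate}[label=(\roman*)]
\item The form $(\cE,\mathcal T)$ is closable in $L^2(\nu)$. Its closure is a local quasi-regular Dirichlet form.
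\item For all $\Phi\in D(\cE)$ and $h\in C^2_c(0,1)$,
\[
E[\partial_h\Phi(X)]+E[\langle h'',X\rangle\,\Phi(X)]=\lim_{n\to\infty}\lim_{\eta\to0}E\big[\langle h,b_{n,\eta}(X)\rangle\,\Phi(X)\big].
\]
\item Let $(u_t)$ be the associated diffusion, with $u_0\sim\nu$. There is a space-time white noise $\xi$ such that, for all $h\in C^2_c(0,1)$ and $t\ge0$,
\[
\langle h,u_t-u_0\rangle=\frac12\int_0^t\langle h'',u_s\rangle\d s-\frac12\lim_{n\to\infty}\lim_{\eta\to0}\int_0^t\langle h,b_{n,\eta}(u_s)\rangle\d s+\int_0^t\!\!\int_0^1h_r\,\xi(\mathrm ds,\mathrm dr).
\]
The inner limit holds in $L^2$ and the outer one weakly in $L^2$. Given $h$, the exhaustion can be chosen so that the outer limit holds in $L^2$, uniformly on bounded time intervals.
\end{enumerate}
\end{thm}

\subsection{A two-sided Bismut formula}

We assume (C) and keep the notation of Section \ref{sibpf}. The quantities $S$, $R$ and $\Gamma$ extend linearly to $\Phi\in\mathcal T$. For a bounded vector field $Y$ and a matrix field $\Theta\in L^2(\rho)$, consider the linear forms
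\[
\cR_Y(\Phi):=-\frac12\int Y\cdot R\;\rho\d a,\qquad\cG_\Theta(\Phi):=\int\Theta:\Gamma\;\rho\d a .
\]
The form $\cG_\Theta$ contains two derivatives, one acting on the past and one on the future. The main point is that it is controlled by a single derivative of $\Phi$, even when $\Theta$ concentrates on $\partial O$.

\begin{prop}\label{key}
We have
\[
\|\cR_Y\|_{-1}\le C\Big(\int_IE|Y(X_r)|^4\d r\Big)^{1/4},\qquad\|\cG_\Theta\|_{-1}\le C\|\Theta\|_\rho .
\]
Moreover, if $|\Theta|\le|\nabla\chi_n|$, then $\|\cG_\Theta\|_{-1}\le C$ with $C$ independent of $n$.
\end{prop}

\begin{proof}
For $r\in I$, the law under $\nu$ of the pair of paths $(X_{r-t},X_{r+t})_{t\le\theta}$ is
\begin{equation}\label{split}
\frac{p_{r-\theta}(x,X_{r-\theta})\,p_{1-r-\theta}(X_{r+\theta},y)}{p_1(x,y)}\;\int\mathbf P_a\otimes\mathbf P_a\;\rho(a)\d a ,
\end{equation}
and both factors of the density are bounded uniformly in $r$. Let $Z_r^{\tau,\pm}$ and $M^\pm_{r,t}$ be the functions of Lemma \ref{bismut} evaluated on these two paths.

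For $\Phi=e^{i\langle k,\cdot\rangle}$, both $f_r(a)$ and $g_r(a)$ have the form $\mathbf E_a[G]$ of Lemma \ref{bismut}(ii). The identities below are derived for such $\Phi$ and extend to $\mathcal T$ by linearity. Taking $\tau=\theta$,
\[
\int Y\cdot f_r\nabla g_r\,\rho\d a=E\Big[Y(X_r)\cdot\Big(Z_r^{\theta,+}\Phi+\int_0^\theta\phi_\theta(t)M^+_{r,t}\,\D\Phi(r+t)\d t\Big)\Big],
\]
and similarly for $g_r\nabla f_r$. The remaining term of $\cR_Y$ is $\int h_rE[Y(X_r)\cdot\D\Phi(r)]\d r$. The first bound follows.

\emph{Step 1: telescoping.} Put
\[
G^\tau:=\int h_r\;\Theta(X_r):\big(Z_r^{\tau,-}\otimes Z_r^{\tau,+}\big)\d r .
\]
In Lemma \ref{bismut}(ii), the last term is at most $\sqrt\tau\,\|k\|_H\,\mathbf E_a|G|$. Hence $E[G^\tau\Phi]\to\cG_\Theta(\Phi)$ as $\tau\to0$. Subtracting the formulae for $\tau$ and $2\tau$ gives
\begin{equation}\label{diff}
\mathbf E_a\big[(Z^\tau-Z^{2\tau})G\big]=\mathbf E_a\int_0^{2\tau}(\phi_{2\tau}-\phi_\tau)(t)\,M_t\,(ik_tG)\d t .
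\end{equation}
Now write
\[
Z^{\tau,-}\otimes Z^{\tau,+}-Z^{2\tau,-}\otimes Z^{2\tau,+}=(Z^{\tau,-}-Z^{2\tau,-})\otimes Z^{\tau,+}+Z^{2\tau,-}\otimes(Z^{\tau,+}-Z^{2\tau,+}),
\]
and apply \eqref{diff} to the past in the first term and to the future in the second. By \eqref{split}, the other factor is left unchanged. With $Z^*_r:=|Z_r^{\tau,+}|+|Z_r^{2\tau,-}|$ we get
\[
\big|E[(G^\tau-G^{2\tau})\Phi]\big|\le C\,E\int_0^1\Xi_\tau(s)\,|\D\Phi(s)|\d s,\qquad\Xi_\tau(s):=\int_{I\cap[s-2\tau,s+2\tau]}|\Theta(X_r)|\,Z_r^*\d r .
\]
Summing over $\tau=2^{-j}\theta$, $j\geq1$,
\begin{equation}\label{sum}
\|\cG_\Theta\|_{-1}\le\|G^\theta\|_{L^2(\nu)}+C\sum_\tau\sup_s\|\Xi_\tau(s)\|_{L^2(\nu)} .
\end{equation}
By \eqref{split} and Lemma \ref{bismut}(i), $\|G^\theta\|_{L^2}\le C\|\Theta\|_\rho$ and $\|\Xi_\tau(s)\|_{L^2}\le C\sqrt\tau\,\|\Theta\|_\rho$. This is the second bound.

\emph{Step 2: occupation of the boundary layer.} Let $\chi=\chi_n$, $Y=-(a-a_0)\chi$ and $c_Y=\rho^{-1}\dv(\rho Y)$. Since $c_Y=-d\chi-(a-a_0)\cdot\nabla\chi+\chi\,(a-a_0)\cdot\nabla W$, the inequalities \eqref{conv} and \eqref{star} give
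\begin{equation}\label{layer}
|\nabla\chi|\le C\,c_Y+C'(1+|a|).
\end{equation}
Let $p$ be $p_r(x,\cdot)$ or $p_{1-r}(y,\cdot)$, with $r\in I$. Then $\int c_Yp\rho\le\int|a-a_0||\nabla p|\rho\le C$, by admissibility, Lemma \ref{energy} and the exponential bound on $\rho$. So $\int|\nabla\chi|\,p\rho\le C$. Bounding one factor of the density in \eqref{split} by a constant, we obtain
\begin{equation}\label{first}
E\big[|\nabla\chi(X_r)|\,|Z_r^{\tau,\pm}|^q\big]\le C_q\,\tau^{-q/2},\qquad q\ge0 .
\end{equation}

For $[s,t]\subset I$ let $\Lambda=\int_s^t|\nabla\chi(X_r)|\d r$. By \eqref{first}, $E\Lambda\le C(t-s)$. For higher moments we use the forward--backward argument of Lyons and Zheng, see \cite[Section 5.7]{FOT}. Let $B$ and $\hat B$ drive the stationary diffusion and its time reversal on $[s,t]$. The It\^o integrals of $Y(X)$ along $X$ and along its reversal add up to $-\int_s^t\dv Y(X_r)\d r$, so
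\[
\int_s^tc_Y(X_r)\d r=-\int Y(X)\cdot\mathrm dB-\int Y(X)\cdot\mathrm d\hat B .
\]
This also holds under $\nu$, by absolute continuity. On $[0,1-\theta]$ we have $\nu\le C\mathbf P_x$. By the Burkholder inequality, the forward integral thus has $L^5(\nu)$ norm at most $C\sqrt{t-s}$. The backward integral is treated in the same way with $\mathbf P_y$. By \eqref{layer}, $E\Lambda^5\le C(t-s)^{5/2}$, and therefore
\[
E\Lambda^3\le(E\Lambda\;E\Lambda^5)^{1/2}\le C(t-s)^{7/4}.
\]

\emph{Step 3: conclusion.} Let $|\Theta|\le|\nabla\chi|$, and let $\Lambda$ correspond to the interval defining $\Xi_\tau(s)$. H\"older's inequality for the measure $|\nabla\chi(X_r)|\d r$, followed by Cauchy--Schwarz, gives
\[
E\,\Xi_\tau(s)^2\le\Big(E\int(Z_r^*)^4\,|\nabla\chi(X_r)|\d r\Big)^{1/2}\big(E\Lambda^3\big)^{1/2}\le C\tau^{-1/2}\,\tau^{7/8}=C\tau^{3/8}.
\]
The same argument on $I$, with $|Z_r^{\theta,-}|^2+|Z_r^{\theta,+}|^2$ in place of $Z^*_r$, bounds $\|G^\theta\|_{L^2}$. The right-hand side of \eqref{sum} is thus bounded uniformly in $n$.
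\end{proof}

\subsection{Proof of Theorem \ref{dyn}}

\emph{Part (i).} Let $\Phi_N\in\mathcal T$ with $\Phi_N\to0$ in $L^2(\nu)$ and $\D\Phi_N\to\Upsilon$ in $L^2(\nu;H)$. By \eqref{diff}, for $r\in I$ and $\Phi\in\mathcal T$,
\[
E\big[(Z_r^{\tau,+}-Z_r^{2\tau,+})\Phi\big]=E\int_0^{2\tau}(\phi_{2\tau}-\phi_\tau)(t)\,M^+_{r,t}\,\D\Phi(r+t)\d t .
\]
Take $\Phi=\Phi_N\Psi$ with $\Psi\in\mathcal T$ arbitrary, and let $N\to\infty$. We find that
\[
\int_0^{2\tau}(\phi_{2\tau}-\phi_\tau)(t)\,M^+_{r,t}\,\Upsilon(r+t)\d t=0\qquad\text{a.s.}
\]
By Lemma \ref{bismut}(iii) and \eqref{split}, the left-hand side multiplied by $2/\tau$ tends to $\Upsilon(r)$ in $L^1(\nu\otimes\mathrm dr)$. So $\Upsilon=0$ on $I$. As $\theta$ is arbitrary, the form is closable.

The closure of a gradient form on a separable Hilbert space is local and quasi-regular, see \cite[Sections IV.4 and V.1]{MR} or \cite[Appendix A]{EAZ}. It is therefore associated with a conservative diffusion.

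\smallskip
\emph{Part (ii).} Let $\Phi=e^{i\langle k,\cdot\rangle}$. By Lemma \ref{bismut}, $f,g,\nabla f,\nabla g$ are bounded on $I\times O$. Lemmas \ref{balance} and \ref{bochner} then show that $S\in D(L)$ and $LS=A+\tr\Gamma\in W^{1,2}(\rho)$.

Let $Y$ be a bounded vector field in $W^{1,2}(\rho)$, with symmetrised Jacobian $\nabla^sY$. Suppose that there is $c_Y\in L^2(\rho)$ with $\int Y\cdot\nabla v\,\rho=-\int c_Yv\rho$ for all $v\in W^{1,2}(\rho)$. Testing $Lf$ against $Y\cdot\nabla g$ and $Lg$ against $Y\cdot\nabla f$ gives
\[
-2\int Y\cdot J\,\rho=2\int\nabla^sY:\Gamma\,\rho+\int Y\cdot\nabla\tr\Gamma\,\rho .
\]
Since $\nabla(LS)=2J+R+\nabla\tr\Gamma$, we obtain for all $\Phi\in\mathcal T$
\begin{equation}\label{vf}
\frac12\int c_Y\,LS\;\rho\d a=\cR_Y(\Phi)+\cG_{\nabla^sY}(\Phi).
\end{equation}

Fix a unit vector $e$. Then $c:=c_{\chi_ne}=\partial_e(\rho\chi_n)/\rho$ is bounded with compact support. Put $Y_\eta=\frac12\nabla\int_0^\eta P_tc\d t$, so that $c_{\chi_ne+Y_\eta}=P_\eta c$. As $\eta\to0$, we have $\|Y_\eta\|_\infty\to0$ by Lemma \ref{bismut} and $\|\nabla Y_\eta\|_\rho\to0$ by Lemma \ref{bochner}. For $Y=\chi_ne+Y_\eta$, the left-hand side of \eqref{vf} equals
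\[
T_{n,\eta}(\Phi):=E\big[\langle h,e\cdot b_{n,\eta}(X)\rangle\,\Phi\big].
\]
By Proposition \ref{key}, $T_{n,\eta}$ converges in $D(\cE)^*$ to $T_n:=\cR_{\chi_ne}+\cG_{\nabla^s(\chi_ne)}$, and $\sup_n\|T_n\|_{-1}<\infty$. For $\Phi\in\mathcal T$, \eqref{vf} and Theorem \ref{main} give
\[
T_n(\Phi)=-\frac12\int\chi_n\,\rho\,\partial_e(LS)\d a\longrightarrow e\cdot\cI(\Phi).
\]
Hence $T_n\to e\cdot\cI$ weakly in $D(\cE)^*$, which is (ii).

\smallskip
\emph{Part (iii).} We use one-potentials, as in \cite[Section 5]{EAZ}. For $U\in D(\cE)$, write Fukushima's decomposition $U(u_t)-U(u_0)=M^{[U]}_t+N^{[U]}_t$. The Lyons--Zheng decomposition and Doob's inequality give $\E\sup_{t\le t_0}|N^{[U]}_t|^2\le Ct_0\,\cE(U,U)$, see \cite[Sections 5.2 and 5.7]{FOT}.

For $T=\cE_1(U,\cdot)\in D(\cE)^*$, put $\mathsf A^T_t:=\int_0^tU(u_s)\d s-N_t^{[U]}$. The map $T\mapsto\mathsf A^T$ is linear and bounded into $L^2(\Omega;C[0,t_0])$. If $T$ is given by a function $G\in L^2(\nu)$, then $\mathsf A^T_t=\int_0^tG(u_s)\d s$.

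Let $F=\langle he,\cdot\rangle\in D(\cE)$. By \eqref{defI}, $e\cdot\cI=2\cE(F,\cdot)+E[\langle h''e,X\rangle\,\cdot\,]$. Therefore
\[
N^{[F]}_t=\frac12\int_0^t\langle h''e,u_s\rangle\d s-\frac12\mathsf A_t^{e\cdot\cI},
\]
and part (ii) identifies the last term with the double limit. The continuous martingale $M^{[\langle k,\cdot\rangle]}$ is linear in $k\in H$ and has bracket $t\|k\|_H^2$. By L\'evy's theorem these martingales define a white noise $\xi$.

Finally, $T_n$ is linear in $\chi_n$, and \eqref{star} is stable under convex combinations. Mazur's lemma thus provides an exhaustion for which $T_n$ converges in norm, for $e=e_1,\dots,e_d$ simultaneously. \qed

\subsection{A non-closability result}

In this subsection $O=\R$ and $x=y=0$. Let $\mathcal W$ be the set of weights $0<\rho\le1$ which equal $1$ outside $[1,4]$ and satisfy $1/\rho\in L^1(1,4)$. They all satisfy (H). We give $\mathcal W$ the distance $\|1/\rho-1/\tilde\rho\|_{L^1}$, which dominates $\|\rho-\tilde\rho\|_{L^1}$, and we write $E^\rho$ for the bridge.

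\begin{thm}\label{nonclos}
There is $\rho\in\mathcal W$ with $\log\rho\in\mathrm{BMO}(\R)$ such that $(\cE,\mathcal T)$ is not closable in $L^2(\nu)$.
\end{thm}

We insert thin barriers, which the path touches often and crosses rarely, as for the snapping out Brownian motion \cite{Lej}. A crossing time can be read off the path at any small scale, with bounded energy. Averaging over many scales then makes the energy small.

Fix a smooth non-decreasing $\varphi$, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Let $F(X)=\int_{1/3}^{2/3}\varphi(X_r)\d r$. Let $\mathcal B$ be the set of $\Phi\in C^1_b(H)$ such that $\Phi$ and $\D\Phi$ depend only on $\bar X:=(X\vee0)\wedge5$, and put
\[
e(\rho,\Phi):=E^\rho\big[|\Phi-F|^2+\|\D\Phi\|_H^2\big].
\]

On a bounded subset of $\mathcal W$, the embedding of $W^{1,2}(\rho)$ in $L^\infty(\R)$ is uniformly bounded. Hence $p_t$ and $\partial_tp_t$ are uniformly bounded for $t\ge t_0>0$. Also $p_1(0,0)$ is bounded below, by comparison with Brownian motion killed outside $(-1,1)$.

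\begin{lm}\label{cont}
For $\Phi\in\mathcal B$, the map $\rho\mapsto e(\rho,\Phi)$ is continuous on $\mathcal W$.
\end{lm}

\begin{proof}
The Green function of $\lambda-L$ is built from solutions of the system $f'=v/\rho$, $v'=2\lambda\rho f$, which are explicit outside $[1,4]$. They depend continuously on the coefficients in $L^1$. With the bounds on $p_t$ and $\partial_tp_t$, this shows that $p_t(a,b)$ is continuous in $\rho$. By Scheff\'e's lemma, so are the finite-dimensional laws of the bridge.

For a finite-rank orthogonal projection $\Pi$, the quantity $E^\rho\|\bar X-\Pi\bar X\|_H^2$ is then continuous in $\rho$, since $\bar X$ is bounded. This gives tightness along convergent sequences. So the law of $\bar X$ on $H$ is weakly continuous in $\rho$.
\end{proof}

\begin{lm}\label{barrier}
There is an absolute constant $C_0$ with the following property. For all Lipschitz $\rho_0\in\mathcal W$ and $\eta>0$, there are $\Phi\in\mathcal B$ and a Lipschitz function $w\ge0$, supported in $[1,4]$, such that
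\[
\|w\|_{\rm BMO}\le C_0,\qquad\int(e^w-1)\d a\le\eta,\qquad e(\rho_0e^{-w},\Phi)<\eta .
\]
\end{lm}

\begin{proof}
Choose distinct $c_1,\dots,c_N\in[2,3]$ and a convex combination $\sum_j\alpha_j\one_{(c_j,\infty)}$ that is uniformly within $\sqrt\eta/4$ of $\varphi$. Let $\gamma=\eta/(4N)$ and, for small $\epsilon>0$,
\[
w(a):=2\sum_j\min\Big(\log_+\frac\epsilon{|a-c_j|},\ \log\frac\gamma\epsilon\Big),\qquad\rho:=\rho_0e^{-w}.
\]
Then $\int_{c_j-\epsilon}^{c_j+\epsilon}e^w=4\gamma-2\epsilon$, so $\int(e^w-1)\le\eta$. Each term of $w$ is a truncated logarithm, and $w$ has small mean on any interval that meets two barriers. This gives the BMO bound. Below, $c$ is one of the $c_j$, and constants do not depend on $\epsilon$ or on the scale $\ell$.

\emph{Step 1: the functionals.} Let $\vartheta(a)=\sin^2(a_+\wedge\frac\pi2)$, so that $\vartheta'^2\le4\vartheta$. For $\ell\le1/12$ and $r\in[\frac13,\frac23]$, put
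\[
Q_r^\pm:=\frac1\ell\int_{r-\ell}^{r+\ell}\vartheta\big(\pm(X_s-c)-\epsilon\big)\d s,\qquad Q_r:=Q_r^++Q_r^- .
\]
Let $\zeta$ be smooth, with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
\[
\psi_r:=\zeta(Q_r/\epsilon)\,\frac{Q_r^+}{Q_r},\qquad\Phi_{c,\ell}:=\int_{1/3}^{2/3}\psi_r\d r\in\mathcal B .
\]
Outside the event $\mathsf E_r:=\{Q_r\le2\epsilon\}\cup\{Q^+_rQ^-_r>0\}$ we have $\D\psi_r=0$, and also $\psi_r=\one_{X_r>c}$ if $|X_r-c|>\epsilon$. In general $\D\psi_r$ is supported in $[r-\ell,r+\ell]$ and
\begin{equation}\label{grad}
\|\D\psi_r\|_H^2+\|\D\psi_r\|_{L^\infty}\le\frac{C\,\one_{\mathsf E_r}}{\ell\,(Q_r\vee\epsilon)} .
\end{equation}
We claim that for all $q\ge0$,
\begin{equation}\label{claim}
\limsup_{\epsilon\to0}\ \sup_rE^\rho\big[\one_{\mathsf E_r}(Q_r\vee\epsilon)^{-q}\big]\le C_q\,\ell^{1-q}.
\end{equation}

\emph{Step 2: small values of $Q$.} Take $v$ smooth and even, with $1\le v\le2$, non-increasing on $\R_+$, constant outside $[-2,2]$, and with $v''<0$ on $[-1,1]$. Put $v_z(a)=v((a-c)/\sqrt z)$. In a fixed neighbourhood of $c$, the drift $\frac12(\log\rho)'$ is a uniformly bounded term plus a term pointing away from $c$. Hence there are $z_0,c_0>0$ such that, for $\epsilon\le z\le z_0$,
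\[
Lv_z\le\Big(\frac C{z^2}\,\vartheta(|a-c|-\epsilon)-\frac{c_0}z\Big)v_z .
\]
Let $\tilde Q=\ell^{-1}\int_0^\ell\vartheta(|X_s-c|-\epsilon)\d s$. It\^o's formula gives $\mathbf E_a\exp(c_0\ell/z-C\ell\tilde Q/z^2)\le2$ for all $a$. By Markov's inequality, after decreasing $z_0$ and $c_0$,
\begin{equation}\label{small}
\sup_a\mathbf P_a(\tilde Q\le z)\le2e^{-c_0\ell/z},\qquad\epsilon\le z\le z_0 .
\end{equation}
In particular $\sup_a\mathbf E_a(\tilde Q\vee\epsilon)^{-q}\le C_q\ell^{-q}$. On $[0,\frac34]$ we have $\nu\le C\mathbf P_0$, so by \eqref{small} the event $\{Q_r\le2\epsilon\}$ does not contribute to \eqref{claim}.

\emph{Step 3: crossings.} On $[\frac14,\frac34]$, $\nu$ is at most a constant times the stationary measure $\mathbf P_\rho=\int\mathbf P_a\,\rho(a)\d a$. Let $\chi$ equal $0$ to the left of $c-\epsilon$ and $1$ to the right of $c+\epsilon$, with $\rho\chi'$ constant in between. Then $\int\chi'^2\rho\le1/\gamma$. The Lyons--Zheng decomposition and Doob's inequality give
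\[
\mathbf P_\rho\Big(\sup_{s\le\ell}|\chi(X_s)-\chi(X_0)|\ge\tfrac12\Big)\le C\ell/\gamma .
\]
If $Q_r^+Q_r^->0$, this event occurs for one of the two paths $(X_{r\pm s})_{s\le\ell}$. Under $\mathbf P_\rho$ the other path is independent of it given $X_r$, and $Q_r$ is at least the variable $\tilde Q$ of that other path. With Step 2 this proves \eqref{claim}.

\emph{Step 4: averaging over scales.} In this step all bounds refer to $\limsup_{\epsilon\to0}$, and $\|\cdot\|_q$ is the norm of $L^q(\nu\otimes\mathrm ds)$. By \eqref{grad}, \eqref{claim} and the support property of $\D\psi_r$,
\[
\|\D\Phi_{c,\ell}\|_1\le C\sqrt\ell,\qquad\|\D\Phi_{c,\ell}\|_2\le C,\qquad\|\D\Phi_{c,\ell}\|_3\le C/\ell ,
\]
and $E^\rho\big|\Phi_{c,\ell}-\int_{1/3}^{2/3}\one_{X_r>c}\d r\big|^2\le C\ell$. Interpolation gives $\|\D\Phi_{c,\ell}\|_{3/2}\le C\ell^{1/6}$. Hence
\[
\big|E^\rho\langle\D\Phi_{c,\ell},\D\Phi_{c,\ell'}\rangle\big|\le C\,\ell'^{\,1/6}/\ell .
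\]
Choose $\ell_1=1/k$ and $\ell_{i+1}=(\ell_i/k)^6$, and put $\Phi=\sum_j\frac{\alpha_j}k\sum_{i=1}^k\Phi_{c_j,\ell_i}$. Then $e(\rho,\Phi)\le\eta/8+C/k$. It remains to take $k$ large, and then $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonclos}]
Starting from $\rho_0=1$, Lemma \ref{barrier} gives $\rho_n=\rho_{n-1}e^{-w_n}$ and $\Phi_n\in\mathcal B$ with $e(\rho_n,\Phi_n)<1/n$. By Lemma \ref{cont}, this inequality persists on a ball around $\rho_n$. We take the successive values of $\eta$ so small that $\rho_n$ converges to some $\rho\in\mathcal W$ lying in all these balls. Under $E^\rho$, we then have $F-\Phi_n\to0$ and $\D(F-\Phi_n)\to\D F\neq0$ in $L^2$. So the form is not closable.

Let $d_n=(n+1+\sum_{i\le n}\operatorname{Lip}w_i)^{-1}$. We may also require that $\int w_n\le2^{-n}d_{n-1}$. Consider an interval of length in $(d_n,d_{n-1}]$. On it, $\sum_{i<n}w_i$ oscillates by at most $1$, $w_n$ has mean oscillation at most $C_0$, and $\sum_{i>n}w_i$ has mean at most $1$. On intervals of length greater than $d_0=1$, the whole sum has mean at most $1$. Thus $\log\rho\in\mathrm{BMO}$.
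\end{proof}

\section{Open problems}\label{open}

Under (H) alone, we have proved the IbPF only for the class $\mathcal A$. For Bessel weights with $\delta<1$, the article \cite{EA3} treats functionals outside this class. We do not know the largest class that is admissible for every weight.

Theorems \ref{dyn} and \ref{nonclos} do not characterise the weights whose gradient form is closable. In particular they do not decide whether boundedness or continuity of $\log\rho$ is enough. Theorem \ref{dyn} relies on the bound $|M_t|\le1$, and so does not cover Bessel weights with $\delta<1$ or the skew Brownian bridge. We have not addressed uniqueness for \eqref{spde}.

Finally, for $d\geq2$ it would be interesting to define the right-hand side of \eqref{ibpf} for rough weights, where no Hessian bound such as Lemma \ref{bochner} is available.

\appendix

\section{Proofs of two technical lemmas}\label{app}

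Assume (C). Extend $W$ to a lower semicontinuous convex function equal to $+\infty$ outside $\overline O$, and extend $\rho$ by $0$. Mollify the Moreau--Yosida approximations of $W$ at a small enough scale and subtract small constants. This gives smooth convex functions $W_n\le W$, with bounded derivatives of order at least two, such that $\rho_n:=e^{-W_n}\to\rho$ in $L^1_{\rm loc}(\R^d)$. Let $L_n$ and $X^n$ be the corresponding generators and diffusions.

By \cite{Cepa}, the diffusions with the Yosida drifts converge in law, in $C([0,1];\R^d)$, to the unique solution of $\mathrm dX\in\mathrm dB-\frac12\partial W(X)\d t$. The drifts are monotone and mollification changes them uniformly little, so $X^n$ has the same limit.

\begin{proof}[Proof of Lemma \ref{bochner}]
First, $C^\infty_c(\R^d)$ is dense in $W^{1,2}(\rho)$. Indeed, on bounded sets $\rho(a)\le C\rho(a_0+s(a-a_0))$ for $s\in[\frac12,1]$, by log-concavity. One may therefore cut off at infinity, dilate about $a_0$, and mollify.

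Let $\varphi\in C^\infty_c(O)$, $\lambda>0$ and $f_n=(\lambda-L_n)^{-1}\varphi$. Bochner's identity and $\nabla^2W_n\ge0$ give
\[
\|\nabla^2f_n\|_{\rho_n}\le2\|L_nf_n\|_{\rho_n}\le2\|\varphi\|_{\rho_n}.
\]
As $\rho_n\ge\rho$, a subsequence converges weakly in $W^{2,2}(\rho)$ to some $f$ with $\|\nabla^2f\|_\rho\le2\|\varphi\|_\rho$. For $v\in C^\infty_c(\R^d)$, Cauchy--Schwarz gives
\[
\int(\rho_n-\rho)\big(|f_nv|+|\nabla f_n||\nabla v|\big)\d a\to0 .
\]
Hence $f=(\lambda-L)^{-1}\varphi$, and the lemma follows by density. The argument also shows that the limit of $X^n$ has semigroup $P_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bismut}]
Let $M^n_t$ be the transpose of the Jacobian of $a\mapsto X^n_t$. Its norm is at most $1$ because $W_n$ is convex. Put $Z^{n,\tau}=\tau^{-1}\int_0^\tau M^n_t\d B_t$, which satisfies (i) by the Burkholder inequality.

Move the starting point in a direction $v$, and the noise in the direction $\int_0^\cdot\phi_\tau'(t)(M^n_t)^{\mathsf T}v\d t$. The path then moves in the direction $\phi_\tau(t)(M^n_t)^{\mathsf T}v$, which vanishes at time $\theta$. Girsanov's theorem gives (ii) for $X^n$ and smooth $w$. Integrated against a test function of $a$, the identity extends to bounded continuous $w$.

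Consider the measures $M^n_t\d t\,\mathbf P^n_a\d a$ and $Z^{n,\tau}\,\mathbf P^n_a\d a$, with $a$ in compact subsets of $O$. They are tight, so they converge weakly along a subsequence. The limits have densities $M_t$ and $Z^\tau$ with respect to $\mathrm dt\,\mathbf P_a\d a$ and $\mathbf P_a\d a$. By lower semicontinuity these densities satisfy the same bounds. Identity (ii) passes to the limit in $\mathcal D'(O)$, and extends to Borel $w$ by a monotone class argument.

For $0\le\psi\in C^\infty_c(O)$ and a.e. $t$, the same limit gives
\[
\int\psi(a)\,\mathbf E_a[\tr M_t]\d a=-\int\nabla\psi(a)\cdot\mathbf E_a[X_t]\d a .
\]
The right-hand side tends to $d\int\psi$ as $t\to0$. The Hilbert--Schmidt norm satisfies $|M_t-\mathrm{Id}|^2\le2(d-\tr M_t)$, and (iii) follows. The last claim is the case $k=0$, $\tau=\theta=t$.
\end{proof}

\end{document}
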